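\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Lower Order RG Flow Equations of Gravity\\[2mm] with All Higher Derivative Corrections}

\vspace{0.7cm}
{\bf Abstract}
\end{center}

We compute in closed form the RG flow of the cosmological constant and of Newton's constant for a Wilsonian action with curvature invariants of all orders and any number of derivatives. We then prove that the other flow equations add no constraint to these two. Any running action that satisfies them becomes a solution of the untruncated flow equation when suitable terms with four or more curvatures are added. It follows that a curve in the plane of the two lowest couplings is the projection of a solution if and only if it obeys one explicit inequality. In particular the fixed point of the Einstein-Hilbert truncation extends to a fixed point of the whole hierarchy, and so does every point of an open region. The solutions are formal series in the curvature whose coefficients are entire functions of the momenta. We also treat a scalar field, and show that there are fixed points with and without a spin two ghost below the cutoff.

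\section{Introduction}

The Wilsonian action of gravity at a cutoff $\Lambda$ is an infinite series of local operators,
\begin{equation}
I_\Lambda=\int d^4x\sqrt g\,\big[\Lambda^4g_0(\Lambda)+\Lambda^2g_1(\Lambda)R+\ldots\big].
\end{equation}
Asymptotic safety \cite{Weinberg} requires the beta functions of all its couplings to vanish together. The evidence for this, beginning with \cite{Reuter}, comes largely from truncations. One would therefore like to know how the equations for $g_0$ and $g_1$ depend on the operators that were left out.

De Alwis \cite{dA} studied this question with the proper time flow equation of \cite{dA0}.\footnote{On whether this equation is exact see \cite{LP,BLPV}. We take it as given. Section \ref{sec:W} shows that our main theorem also holds for the single metric Wetterich equation.} He argued that the flow of the cosmological constant (CC) feels only terms with at most two curvatures, including the whole tower $R\Box^nR$. He represented their effect by a function $G({\bf h})$ modelled on a scalar kinetic operator. He expected the terms $k_nR^2\Box^nR$ to add a function $H({\bf k})$ to the flow of Newton's constant, but did not compute it. How far such terms can move the fixed point was left open.

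Parts of the problem have been treated elsewhere. Kluth and Litim \cite{KL} obtained the flow on a sphere for any function of the Riemann tensor without covariant derivatives. Flows of curvature squared form factors have been computed in a conformally reduced model \cite{BKS} and, for the proper time equation, with only the Einstein-Hilbert Hessian kept in the trace \cite{Glaviano}.\footnote{General methods are described in \cite{KRS}. Another approach removes redundant operators by field redefinitions along the flow; see \cite{FF,FFO} for its proper time version.} The one loop divergences of the CC and of Newton's constant in super-renormalizable gravity were found in \cite{ALS} and \cite{MRS,RMPS} respectively, leaving aside general cubic terms.

In this paper we first give both flow equations for the general action, equations (\ref{CC}) and (\ref{N}) below. They contain $H({\bf k})$ as a special case, and the same calculation extends the result of \cite{MRS} to all cubic terms. We then prove that every solution of these two equations extends to a solution of the full flow equation, and use this to determine exactly which trajectories of $(g_0,g_1)$ occur.

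The extension works by solving the hierarchy upwards, and this idea is not new. It was used for scalar potentials by Halpern and Huang \cite{HH} and for $f(R)$ gravity in \cite{FLNR}, where it leaves two free parameters. Ziebell \cite{Ziebell} carried it out for the momentum dependent vertices of a scalar theory by inverting the tadpole term. Our contribution is an inverse of the tadpole that respects diffeomorphism invariance and covers every tensor structure. To our knowledge it gives the first fixed points of the complete gravitational hierarchy. Like the scalar ones, they are power series in the field, and we make no claim that this series converges.

\section{Pure gravity case}

We work in units of the cutoff and put $t=\ln\Lambda$, $\dot g=dg/dt$, $\Delta=-\nabla^2$, $g_N=-1/g_1$ and $2\lambda=g_Ng_0$. The Euclidean action is $I=\int\sqrt g\,L$ with
\begin{equation}
L=\frac1{g_N}\Big[2\lambda-R+RF_R(\Delta)R+S_{\mu\nu}F_S(\Delta)S^{\mu\nu}+C_{\mu\nu\rho\sigma}F_C(\Delta)C^{\mu\nu\rho\sigma}+L_3\Big].\label{action}
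\end{equation}
Here $S$ is the traceless Ricci tensor, $C$ is the Weyl tensor, and $L_3$ contains all terms with three or more curvatures. Every parity even derivative expansion has this form up to total derivatives. One form factor could be traded for cubic terms \cite{DR}, but we keep all three so that the results apply in any basis. The Euler term does not feed back into the flow and we do not follow its coefficient.

Let $I_2[h]$ be the term quadratic in $h$ in $I[g+h]$. We use the de Donder gauge condition $\chi_\mu=\nabla^\nu h_{\mu\nu}-\frac12\nabla_\mu h$ with parameter $\alpha>0$, and define the kinetic operator $K$ by
\begin{equation}
\tfrac14\langle h,Kh\rangle=g_NI_2[h]+\frac1{2\alpha}\int\!\sqrt g\,\chi_\mu\chi^\mu,\qquad
\langle h,h'\rangle=\int\!\sqrt g\,\big(h_{\mu\nu}h'^{\mu\nu}-\tfrac12hh'\big).
\end{equation}
We write $M$ for the matrix of this inner product. With the ghost operator $Q^\mu{}_\nu=\Delta\delta^\mu_\nu-R^\mu{}_\nu$, the flow equation is
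\begin{equation}
\int\!\sqrt g\,(\partial_t+4-\mathcal N)L=\Tr\,e^{-K}-\nu\,\Tr\,e^{-Q},\label{flow}
\end{equation}
where $\mathcal N$ counts derivatives. The usual Faddeev-Popov weight is $\nu=2$. The equations printed in \cite{dA} correspond to $\nu=\alpha=1$, so we leave $\nu$ free.

To give the infinite sums a meaning we expand around flat space, $g=\delta+h$. A scalar is then a formal series $\ell=\sum_n\ell_n$. The term $\ell_n(x)$ has degree $n$ in $h$ and is specified by a kernel $\ell_n(p_1,\ldots,p_n)$, with no constraint on the sum of the momenta. We use the following terms.
\begin{itemize}
\item A kernel is \emph{admissible} if it is entire and is polynomially bounded on every tube $|{\rm Im}\,p_i|\le b$.
\item The series $\ell$ is admissible if its kernels are, and if it transforms as a scalar under diffeomorphisms, reflections included.
\item It has \emph{order} $n$ if $\ell_m=0$ for $m<n$. Its derivative expansion then contains only monomials with at least $n$ curvatures, and $\ell_n$ is invariant under linearized gauge transformations.
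\end{itemize}
Admissible kernels remain so under multiplication, differentiation and real linear substitutions of the momenta. They also remain so under integration over a compact set of parameters, or of a momentum against a rapidly decreasing function. Local curvature monomials are admissible. So are $F(\Delta)R$ and the quadratic terms in (\ref{action}), provided $F(p^2)$ is an admissible kernel. Indeed their expansion in $h$ involves divided differences of $F$, and these are averages of derivatives of $F$ over points of the convex region $|{\rm Im}\sqrt y\,|\le b$.

We call the action admissible if its form factors are, $L_3$ is an admissible scalar of order three, and the functions
\begin{equation}
P_2(y)=y+y^2\big(2F_C+F_S\big),\qquad P_0(y)=y-y^2\big(6F_R+\tfrac12F_S\big)\label{P}
\end{equation}
satisfy
\begin{equation}
{\rm Re}\,P_s(p^2)\ge c\,|{\rm Re}\,p|^2-c'\label{stab}
\end{equation}
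on each tube, for some $c,c'>0$. This condition makes the trace converge. It holds for any polynomials $P_s$ with positive leading coefficients. A family of actions or scalars is \emph{smooth} in $t$ if its kernels are smooth in $t$ and the bounds are locally uniform, the polynomial bounds holding for all $t$ derivatives.

\subsection{The quadratic terms}

Let us first drop $L_3$ and diagonalize $K$ on a sphere of scalar curvature $r$. Under the integral,
\begin{align}
g_NL={}&\big(2\lambda-\tfrac r2\big)+\big(1-2rF_R(0)\big)\big(\tfrac r2-R\big)\nonumber\\
&+(R-r)F_R(R-r)+SF_SS+CF_CC .
\end{align}
The quadratic part of $\int\sqrt g$ is $-\frac14\langle h,h\rangle$, so the first bracket adds the constant $-2\lambda+r/2$ to $K$. Each of the other terms is stationary on the sphere, and therefore has a gauge invariant Hessian.

A gauge mode $h_{\mu\nu}=2\nabla_{(\mu}\epsilon_{\nu)}$ has $\chi=-Q\epsilon$ and $\langle h,h'\rangle=-2\int\sqrt g\,\epsilon^\mu\chi_\mu[h']$. Hence the gauge modes are orthogonal to the modes with $\chi=0$, and $K$ preserves both spaces. The gauge fixing term acts as $Q/\alpha$ on the first and as zero on the second.

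We label each mode by its eigenvalue $y$ of $\Delta_L-r/2$. Here $\Delta_L$ is the Lichnerowicz Laplacian, which commutes with all invariant operators on the sphere. On scalars, vectors, traceless symmetric tensors and Weyl tensors respectively,
\begin{equation}
\Delta_L-\Delta=0,\quad r/4,\quad 2r/3,\quad r.\label{Lich}
\end{equation}
In particular $Q=y$. The modes with $\chi=0$ are the transverse traceless (TT) tensors and the scalar modes $h_{\mu\nu}=\psi g_{\mu\nu}-2y^{-1}\nabla_\mu\nabla_\nu\psi$, with $\psi$ a harmonic of degree $l\neq1$. In a gauge invariant form the latter can be replaced by $\psi g_{\mu\nu}$.

Since $R-r$, $S$ and $C$ vanish on the sphere, only their first variations are needed. For TT modes $\delta R=0$ and $\delta S=\frac12yh$. For $\psi g_{\mu\nu}$ we have $\delta C=0$, $\delta R=3(y+r/6)\psi$ and $\delta S_{\mu\nu}=-(\nabla_\mu\nabla_\nu-\frac14g_{\mu\nu}\nabla^2)\psi$. The quadratic forms, per unit $\int h_{\mu\nu}^2$ or $\int\psi^2$, are as follows.
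\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|c}
 & TT & scalar\\ \hline
$\frac r2-R$ & $\frac14y$ & $-\frac32(y+\frac r6)$\\
$(R-r)F(R-r)$ & $0$ & $9(y+\frac r6)^2F(y+\frac r2)$\\
$SFS$ & $\frac14y^2F(y-\frac r6)$ & $\frac34(y+\frac r2)(y+\frac r6)F(y-\frac r6)$\\
$CFC$ & $\frac12y(y+\frac r6)F(y-\frac r2)$ & $0$\\
$\langle h,h\rangle$ & $1$ & $-6(y+\frac r6)/y$
\end{tabular}
\end{center}
The first row is the standard Einstein Hessian. The fourth follows for $F=1$ from the first three, because $\int\sqrt g\,(C^2-2S^2+R^2/6)$ is topological. The arguments of $F$ follow from (\ref{Lich}). An eigenvalue of $K$ is four times the quadratic form divided by the norm. In the TT, scalar and gauge sectors we find
\begin{align}
k_2&=y\Big[1-2rF_R(0)+yF_S(y-\tfrac r6)+2(y+\tfrac r6)F_C(y-\tfrac r2)\Big]-2\lambda+\tfrac r2,\nonumber\\
k_0&=y\Big[1-2rF_R(0)-\tfrac12(y+\tfrac r2)F_S(y-\tfrac r6)-6(y+\tfrac r6)F_R(y+\tfrac r2)\Big]-2\lambda+\tfrac r2,\label{spec}\\
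k_g&=y/\alpha-2\lambda+\tfrac r2.\nonumber
\end{align}

The multiplicities are standard \cite{RO}. With $z=l(l+3)$ they are $(2l+3)$ times
\begin{itemize}
\item $\frac56(z-4)$ for TT tensors, which have $y=rz/12$;
\item $\frac12z$ for transverse vectors, which have $y=r(z-4)/12$;
\item $\frac16(z+2)$ for scalars and longitudinal vectors, which have $y=r(z-6)/12$.
\end{itemize}
The volume is $384\pi^2/r^2$. By the Euler-Maclaurin formula, replacing a sum over $l$ by an integral over $y>0$ makes an error $O(1)$, which is $O(r^2)$ per unit volume. To first order in $r$ the density of modes per unit volume is therefore $(d_sy+c_sr)\,dy/16\pi^2$, where
\begin{equation}
(d_2,c_2)=(5,-\tfrac53),\qquad(d_0,c_0)=(1,\tfrac23),\qquad(d_g,c_g)=(4,\tfrac53).\label{dens}
\end{equation}
The ghosts have the same density as the gauge modes.

\subsection{The cubic and higher terms}\label{sec:tad}

We now restore $L_3$ and return to the expansion around flat space. Write $K=K_0+V$, where $V$ is at least linear in $h$. The flat operator $K_0(p)$ does not involve $L_3$. By (\ref{spec}) its eigenvalues are $P_s(p^2)-2\lambda$ for $s=2,0,g$, with $P_g=y/\alpha$. The spectral projectors are homogeneous of degree zero, with powers of $p^2$ as denominators, so they are bounded on a tube at large $|{\rm Re}\,p|$. On the remaining compact part of the tube $K_0$ itself is bounded. Hence (\ref{stab}) gives
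\begin{equation}
\|e^{-sK_0(p)}\|\le{\rm const}\cdot e^{-sc|{\rm Re}\,p|^2},\qquad0\le s\le1,
\end{equation}
after decreasing $c$ if necessary. The Duhamel expansion of ${\rm tr}\langle x|e^{-K}|x\rangle$ consists of terms
\begin{equation}
\int\!\frac{d^4q}{(2\pi)^4}\int_{s_i\ge0,\ \sum s_i=1}\!\!{\rm tr}\big[e^{-s_0K_0(q_0)}Ve^{-s_1K_0(q_1)}\cdots Ve^{-s_mK_0(q_m)}\big],\label{Duh}
\end{equation}
where each $q_i-q$ is a sum of external momenta. By convexity the product of exponentials is bounded by a multiple of $\exp(-c|\sum s_i{\rm Re}\,q_i|^2)$, which is a shifted Gaussian in $q$. The vertices are polynomially bounded, so (\ref{Duh}) is an admissible kernel. Since $K$ and $Q$ are covariant, the right side of (\ref{flow}) is the integral of an admissible scalar. The same is true of the left side, because $\mathcal N$ acts on kernels as $\sum p_i\cdot\partial/\partial p_i$ and preserves covariance.

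Next add to $L$ an admissible scalar $\ell$ of order $n+2$, with $n\ge1$. This changes $K$ by $\delta K$, leaves $K_0$ alone, and changes the trace by $-\int_0^1d\tau\,\Tr(\delta Ke^{-K-\tau\delta K})$. The operator $\delta K$ is $2g_NM^{-1}$ times the integral over $x$ of the Hessian of $\sqrt g\,\ell(x)$. We leave this integral to the end and apply the estimate above with one more vertex. The result is
\begin{equation}
\Tr\,e^{-K-\delta K}-\Tr\,e^{-K}=\int\!\sqrt g\,\ell',\qquad \ell'=-\cD\ell_{n+2}+O(h^{n+1}),\label{tad}
\end{equation}
with $\ell'$ an admissible scalar of order $n$. The tadpole operator $\cD$ contracts two legs:
\begin{equation}
\cD=\cG^{ab}\partial_a\partial_b,\qquad\cG(q)=2g_N\,e^{-K_0(q)}M^{-1}.
\end{equation}
Here $\partial_a=\delta/\delta h^a$ in condensed notation, and $\cG(q)$ is the Fourier transform of $\cG^{ab}$. Thus the flow at order $n$ involves only terms of order at most $n+2$. In particular $L_3$ drops out of the flow of $g_0$, and enters that of $g_1$ linearly and only through its cubic part.

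By rotation and gauge invariance the linear term of an admissible scalar $e$ is $\varphi(\Delta)\delta R$, with $\varphi$ admissible. Since $\int\sqrt g\,\varphi(\Delta)R=\varphi(0)\int\sqrt g\,R$, we have
\begin{equation}
\int\!\sqrt g\,e=\int\!\sqrt g\,\big(e_0+\varphi(0)R+e'\big),\qquad e'\ \text{of order two}.\label{low}
\end{equation}
The number $r\varphi(0)$ is the value of the linear term on $\bar h_{\mu\nu}=-\frac r{36}(x^2\delta_{\mu\nu}-x_\mu x_\nu)$, which is the sphere in normal coordinates to first order in $r$. Polynomial arguments of this kind are defined by differentiating kernels at zero momentum.

Let $T(h,h,h)$ be the leading term of $L_3$, with $T$ symmetric. Each leg of $T$ is gauge invariant, so it annihilates polynomials of degree at most one. A translation changes $\bar h$ by such a polynomial. Therefore $\int T(\bar h,h,h)$ is a translation, rotation and gauge invariant quadratic form, and its kernel is $O(p^4)$. Such a form has a spin two and a spin zero part, so there are unique admissible functions $U_C,U_R$ with
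\begin{equation}
3\int d^4x\,T(\bar h,h,h)=r\int d^4x\,\big[\delta C\,U_C(\Delta)\,\delta C+\delta R\,U_R(\Delta)\,\delta R\big].\label{U}
\end{equation}
Evaluating (\ref{tad}) on $\bar h$ shows that $L_3$ contributes to the coefficient of $R$ just as the shifts $F_C\to F_C+rU_C$ and $F_R\to F_R+rU_R$ would in flat space.

For a given monomial the $U$'s are easily found. Write it in terms of $C$, $S$ and $R$, replace each undifferentiated $R$ in turn by $r$, and reduce the remaining two factors with the linearized Bianchi identities. For example:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|ccccc}
 & $R^3$ & $R^2\Delta^nR\ (n\ge1)$ & $RS\Delta^nS$ & $RC\Delta^nC$ & no undifferentiated $R$\\ \hline
$U_R$ & $3$ & $2y^n$ & $y^n/12$ & $0$ & $0$\\
$U_C$ & $0$ & $0$ & $y^n/2$ & $y^n$ & $0$
\end{tabular}
\end{center}

\subsection{The flow of the two lowest couplings}

By covariance the coefficients of $1$ and $R$ in the traces do not depend on the background. The contribution of the quadratic terms can therefore be read from a large sphere. Expanding (\ref{spec}) and including the cubic terms, we have $k_s=P_s-2\lambda+r(B_s+\frac12)$ to first order in $r$, where $B_g=0$ and
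\begin{align}
B_2&=y\Big[-2F_R(0)+\tfrac13F_C-yF_C'-\tfrac16yF_S'+2yU_C\Big],\nonumber\\
B_0&=y\Big[-2F_R(0)-F_R-3yF_R'-\tfrac14F_S+\tfrac1{12}yF_S'-6yU_R\Big].\label{B}
\end{align}
For a weight $w(k,y)$, equation (\ref{dens}) then gives
\begin{equation}
\frac{16\pi^2}{\rm Vol}\Tr\,w=\sum_{s=2,0,g}\int_0^\infty\!dy\,\Big[d_sy\,w+r\,c_sw+r\,d_sy\big(B_s+\tfrac12\big)\partial_kw\Big]_{k=P_s-2\lambda}+O(r^2).\label{trace}
\end{equation}
Taking $w=e^{-k}$ and adding the ghosts we arrive at our first result. For every admissible action,
\begin{align}
16\pi^2(\dot g_0+4g_0)={}&e^{2\lambda}\Big[4\alpha^2+\int_0^\infty\!dy\,y\big(5e^{-P_2}+e^{-P_0}\big)\Big]-4\nu,\label{CC}\\
16\pi^2(\dot g_1+2g_1)={}&e^{2\lambda}\Big[\tfrac53\alpha-2\alpha^2-5\int_0^\infty\!dy\,\big(\tfrac13+\tfrac y2+yB_2\big)e^{-P_2}\nonumber\\
&\qquad+\int_0^\infty\!dy\,\big(\tfrac23-\tfrac y2-yB_0\big)e^{-P_0}\Big]-\tfrac53\nu.\label{N}
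\end{align}

For the Einstein-Hilbert action with $\alpha=1$ the right sides are $10e^{2\lambda}-4\nu$ and $-\frac13(13e^{2\lambda}+5\nu)$, in agreement with \cite{dA}. A second check is that the Euler combination $(F_C,F_S,F_R)\propto(1,-2,\frac16)$ drops out of (\ref{P}) and (\ref{B}). If we add finitely many terms $k_nR^2\Box^nR$ to the Einstein-Hilbert Lagrangian, the second expression becomes $-\frac13(13e^{2\lambda}+5\nu+H)$ with
\begin{equation}
H({\bf k})=-36\,g_Ne^{2\lambda}\Big[9k_0+\sum_{n\ge1}(-1)^n(n+3)!\,k_n\Big].
\end{equation}
This is the function sought in \cite{dA}. It is unbounded in both directions.

Equation (\ref{trace}) also gives a scheme independent result. Put $F_S=0$ and let the action have at most $2N+4$ derivatives, $N\ge1$, so that
\[
F_C=\sum_{n=0}^Na_ny^n,\quad F_R=\sum_{n=0}^N\bar a_ny^n,\quad U_C=\sum_{n=0}^{N-1}u_ny^n,\quad U_R=\sum_{n=0}^{N-1}\bar u_ny^n.
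\]
For $a_N\bar a_N\neq0$ this is super-renormalizable gravity. With a gauge fixing term of order $2N+4$, the gauge modes and ghosts do not contribute to the logarithmic divergence linear in $R$ \cite{MRS}. Take $w=\ln k$ with a cutoff on $y$. The divergence of $\frac12\Tr\ln K$ is then $(\beta/32\pi^2)\ln\Lambda^2\int\sqrt g\,R$, where $\beta$ is the coefficient of $1/y$ at large $y$ in $\sum_{s=2,0}(c_s\ln P_s+d_syB_s/P_s)$. With $u_{-1}=\bar u_{-1}=0$,
\begin{align}
\beta={}&\frac{5a_{N-1}}{6a_N}+\frac{\bar a_{N-1}}{6\bar a_N}+\delta_{N1}\,\bar a_0\Big(\frac1{3\bar a_1}-\frac5{a_1}\Big)\nonumber\\
&+5\,\frac{u_{N-2}a_N-u_{N-1}a_{N-1}}{a_N^2}+\frac{\bar u_{N-2}\bar a_N-\bar u_{N-1}\bar a_{N-1}}{\bar a_N^2}.
\end{align}
Up to conventions, the first line is the result for $C\Box^nC$ and $R\Box^nR$ terms in \cite{MRS,RMPS}. The second line is the contribution of arbitrary cubic terms.

\subsection{Solutions of the untruncated equation}\label{sec:ext}

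Equations (\ref{CC}) and (\ref{N}) contain higher couplings, which have flow equations of their own. One might hope that those equations restrict the size of the corrections. Order by order in the curvature they do not.

\medskip\noindent{\bf Theorem.} \emph{Let $I_t$ be a smooth family of admissible actions that satisfies (\ref{CC}) and (\ref{N}) on an interval of $t$. Then there is a smooth family of admissible scalars $Y_t$ of order two such that
\begin{equation}
I_t+\int\!\sqrt g\,R^2\,Y_t
\end{equation}
solves (\ref{flow}) to all orders in $h$. If $I_t$ is constant or periodic in $t$, so is $Y_t$.}

\medskip
The proof has three steps.

\medskip\noindent\emph{Step 1: inverting the tadpole.} Let $\cP_n$ be the space of functionals of $h$ that are homogeneous of degree $n$, have admissible kernels, and are invariant under $O(4)$ and linearized gauge transformations. The leading term of a scalar of order $n$, evaluated at $x=0$, lies in $\cP_n$. Let $\rho=\delta R(0)\in\cP_1$ and $\rho_a=\partial_a\rho$. We claim that
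\begin{equation}
\text{for each }e\in\cP_n\text{ there is }v\in\cP_n\text{ with }\cD(\rho^2v)=e.\label{surj}
\end{equation}

The kernel of $\rho$ is $q^2\delta^{\mu\nu}-q^\mu q^\nu$. Applying $M^{-1}$ gives $-q_\mu q_\nu-\frac12q^2\delta_{\mu\nu}$. This has $\chi=0$ and is the spin zero eigenvector of $K_0$. Its contraction with the kernel of $\rho$ is $-\frac32q^4$. Hence
\begin{equation}
\sigma\equiv\cG^{ab}\rho_a\rho_b=-\frac{3g_Ne^{2\lambda}}{16\pi^2}\int_0^\infty dy\,y^3e^{-P_0}\neq0.\label{sigma}
\end{equation}
Define
\[
\partial_\rho=\sigma^{-1}\cG^{ab}\rho_a\partial_b,\qquad\cD_\perp=\cD-\sigma\partial_\rho^2 .
\]
These operators integrate one or two legs against a rapidly decreasing invariant tensor, and leave the other legs gauge invariant. They therefore map $\cP_n$ to $\cP_{n-1}$ and $\cP_{n-2}$ respectively. We have $[\partial_\rho,\rho]=1$ and $[\cD,\rho]=2\sigma\partial_\rho$, so $\cD_\perp$ commutes with both $\rho$ and $\partial_\rho$.

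The operator
\[
J=\sum_{j\ge0}\frac{(-1)^j}{(j+1)!}\,\rho^{j+1}\partial_\rho^j
\]
is a finite sum on each $\cP_n$. It satisfies $\partial_\rho J=1$, because the sum telescopes, and it commutes with $\cD_\perp$. By the Leibniz rule it maps multiples of $\rho^m$ to multiples of $\rho^{m+1}$. So the finite sum
\begin{equation}
\rho^2v=\sum_{j\ge0}(-1)^j\sigma^{-j-1}J^{2j+2}\,\cD_\perp^j\,e
\end{equation}
defines $v\in\cP_n$. Apply $\cD=\sigma\partial_\rho^2+\cD_\perp$ to it. The action of $\cD_\perp$ on term $j$ cancels that of $\sigma\partial_\rho^2$ on term $j+1$, and only $e$ is left. This proves (\ref{surj}).\footnote{This is the usual power series solution of a non-characteristic Cauchy problem, with $\rho$ as the time.}

\medskip\noindent\emph{Step 2: restoring covariance.} Every $v\in\cP_n$ is the leading term of an admissible scalar $\hat v$. To see this, let $g^{(x)}(\zeta)$ be the metric in normal coordinates $\zeta$ centred at $x$, built on the frame $g^{-1/2}(x)$. Put
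\begin{equation}
\hat v(x)=v\big(g^{(x)}-\delta\big).
\end{equation}
Since $v$ is $O(4)$ invariant this does not depend on the frame, so it is a scalar.

For admissibility, take $h$ to be a sum of plane waves and solve the geodesic equation iteratively. Each term of $g^{(x)}(\zeta)-\delta$ is an integral, over a compact set of parameters $\tau_i\in[0,1]$, of a polynomial in $\zeta,p_i,\tau_i$ times
\[
\exp\Big(ix\cdot\sum p_i+i\zeta\cdot\sum\tau_ip_i\Big).
\]
Inserting these terms into $v$ gives derivatives of its kernel at the momenta $\sum\tau_ip_i$, multiplied by polynomials and integrated over the $\tau_i$. These are admissible kernels, and finitely many occur at each order in $h$. To first order $g^{(x)}-\delta$ equals $h(x+\zeta)$ plus a pure gauge term, which $v$ annihilates. So the leading term of $\hat v$ is $v$.

\medskip\noindent\emph{Step 3: induction.} Call the left side of (\ref{flow}) minus its right side the defect. By section \ref{sec:tad} the defect of $I_t$ is $\int\sqrt g\,e$, with $e$ admissible. Equations (\ref{CC}) and (\ref{N}) say that the first two coefficients in (\ref{low}) vanish. We may therefore take $e$ to have order two.

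Suppose that after finitely many steps $e$ has order $n\ge2$, with leading term $e_n$. Choose $v\in\cP_n$ with $\cD(\rho^2v)=-e_n$, and add $R^2\hat v$ to $L$. This does not change $g_0$, $g_1$ or $K_0$, so $\cD$ is the same at every step. The left side of (\ref{flow}) changes by the integral of a scalar of order $n+2$. By (\ref{tad}), the right side changes by the integral of a scalar of order $n$ with leading term $e_n$. The new defect is thus the integral of an admissible scalar of order $n+1$.

Let $Y_t$ be the sum of all the $\hat v$. Each order in $h$ receives finitely many contributions. By (\ref{tad}), the terms added after a given step do not affect the orders already cancelled. Hence the defect vanishes to all orders. All the operations preserve smoothness in $t$ and none depends explicitly on $t$, which gives the last statement. This completes the proof.

\medskip
We can now say exactly how far the higher couplings can alter the lowest order flow.

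\medskip\noindent{\bf Corollary.} \emph{A smooth curve $(g_0(t),g_1(t))$ with $g_1\neq0$ is the projection of an admissible solution of (\ref{flow}) if and only if
\begin{equation}
4\pi^2(\dot g_0+4g_0)>\alpha^2e^{-g_0/g_1}-\nu\label{ineq}
\end{equation}
for all $t$. A point is the projection of an admissible fixed point if and only if $16\pi^2g_0>\alpha^2e^{-g_0/g_1}-\nu$.}

\medskip
Necessity follows from (\ref{CC}), since the integral there is positive. For sufficiency take
\begin{equation}
L=\frac1{g_N}\Big[2\lambda-R+\big(R_{\mu\nu}-\tfrac12Rg_{\mu\nu}\big)f(\Delta)R^{\mu\nu}+\kappa R^3\Big],\qquad f(y)=\frac{e^{a(1-e^{-y})}-1}{y}.\label{ex}
\end{equation}
Here $F_S=f$, $F_R=-f/4$ and $F_C=0$, so $P_2=P_0=y\,e^{a(1-e^{-y})}$. The difference $P_s-e^ay$ is bounded on every tube, so the action is admissible. The function
\begin{equation}
m(a)=\int_0^\infty dy\,y\,\exp\big(-y\,e^{a(1-e^{-y})}\big)
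\end{equation}
has negative derivative and decreases from $\infty$ to $0$ as $a$ runs over the real line. Equation (\ref{CC}) reads
\[
6m(a)=e^{-2\lambda}\big[16\pi^2(\dot g_0+4g_0)+4\nu\big]-4\alpha^2 .
\]
Under (\ref{ineq}) it has a unique smooth solution $a(t)$. Equation (\ref{N}) is linear in $\kappa$, with the nonzero coefficient $18e^{2\lambda}\int y^3e^{-P_0}dy$, and it determines $\kappa(t)$. The theorem then supplies the rest of the action. A constant curve gives constant $a$ and $\kappa$, and hence a fixed point.

Thus $g_1$ obeys no constraint beyond its appearance in (\ref{ineq}). For the standard choice $\nu=2$, $\alpha=1$, every $g_N\neq0$, of either sign, occurs at a fixed point with $\lambda=0$. A small loop around an allowed point, traversed slowly, also satisfies (\ref{ineq}), so there are periodic solutions as well.

\subsection{The Wetterich equation}\label{sec:W}

The theorem does not rely on the proper time form of the flow. In the single metric approximation to the Wetterich equation \cite{Wetterich,Reuter}, the right side of (\ref{flow}) is replaced by
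\[
\tfrac12\Tr\big[(K+\cR)^{-1}\cR_\eta\big]-\Tr\big[(Q+\cR)^{-1}\cR_0\big],\qquad\cR_\eta=(2-\eta)\cR-2y\cR',
\]
where $\eta=\dot g_N/g_N-2$. Let $\cR$ be a positive decreasing Schwartz function on $y\ge0$, evaluated on $\Delta_L-R/2$ for the graviton and on $Q$ for the ghosts. Assume that $\eta<2$, which holds at any fixed point. In place of (\ref{stab}) assume that the three functions $P_s-2\lambda+\cR$ have a positive lower bound. Call a kernel admissible if it is smooth at real momenta and all its derivatives are polynomially bounded. This class has the closure properties used above.

The equations for $g_0$ and $g_1$ follow from (\ref{trace}) with $w=\frac12\cR_\eta(y)/(k+\cR(y))$. In section \ref{sec:tad} a geometric series replaces the Duhamel expansion. The loop integrals converge as before, because the divided differences of $\cR_\eta$ are averages of its derivatives at points $\sum s_iq_i^2\ge(\sum s_iq_i)^2$. Equation (\ref{tad}) then holds with $\cG=g_N\cR_\eta(K_0+\cR)^{-2}M^{-1}$, and
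\[
\sigma=-\frac{3g_N}{32\pi^2}\int_0^\infty dy\,\frac{y^3\,\cR_\eta}{(P_0-2\lambda+\cR)^2}\neq0.
\]
Steps 1--3 use nothing else, so the theorem holds for this flow too. The inequality (\ref{ineq}) is specific to (\ref{flow}), to which we now return.

\section{Scalar field theory}

Consider a real scalar with the symmetry $\phi\to-\phi$, first in flat space. Its Lagrangian is $\frac12\phi P_\phi(\Delta)\phi$ plus admissible terms of higher order. We take $P_\phi=\lambda_1+y+\sum_{n\ge1}z_ny^{n+1}$ to be admissible and to obey (\ref{stab}). The operator $\mathcal N$ now counts powers of $\phi$ as well as derivatives.

In the local potential approximation there is a line of power series fixed points labelled by $\lambda_1$ \cite{HH}. It was suggested in \cite{dA} that the couplings $z_n$ might destabilize this line. As a power series it survives. Step 1 applies with $\cG=e^{-P_\phi}$ and $\rho=\phi(0)$, for which $\sigma=\int y\,e^{-P_\phi}dy/16\pi^2>0$. Step 2 is not needed, and the field independent equation just fixes the constant term. Hence every $P_\phi$ is the kinetic function of a fixed point of the full hierarchy. This is the fixed point counterpart of the construction in \cite{Ziebell}.

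\subsection{Coupling to gravity}

We now couple the scalar to gravity and let the order count powers of both $h$ and $\phi$. At $\phi=0$ the kinetic operator is block diagonal. The terms of third order that are quadratic in $\phi$ define a function $U_\phi$ as in (\ref{U}): with $h=\bar h$ their integral is $\frac r2\int\phi\,U_\phi(\Delta)\phi$. For example $\frac12\xi R\phi^2$ gives $U_\phi=\xi$. The scalar Laplacian has mode density $(y+r/6)\,dy/16\pi^2$. The right sides of (\ref{CC}) and (\ref{N}) therefore acquire the terms
\begin{equation}
\int_0^\infty dy\,y\,e^{-P_\phi}\qquad\text{and}\qquad\int_0^\infty dy\,\big(\tfrac16-yU_\phi\big)e^{-P_\phi}\label{matter}
\end{equation}
respectively. No other matter coupling contributes.

With these additions the theorem holds as stated, with $Y_t$ even in $\phi$. The symmetry excludes terms linear in $\phi$, so (\ref{low}) is unchanged. In Step 1 we keep $\rho=\delta R(0)$, and $\sigma$ is still given by (\ref{sigma}). In Step 2 we express $\phi$ in normal coordinates as well.

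Every added term contains the factor $R^2$. The potential, the kinetic terms and the non-minimal coupling of the scalar are thus left untouched. They may be given any smooth running, subject only to admissibility and the two equations for $g_0$ and $g_1$.

\subsection{The Higgs self-coupling}

The prediction of the Higgs mass in \cite{SW} rests on a positive graviton contribution to the flow of the quartic coupling. We can examine this in the model just described. For constant $\phi$ the potential $V$ enters the graviton block only through $g_0\to g_0+V$. The graviton loop therefore adds $AV$ to $\dot V$ at linear order in $V$, with
\begin{equation}
A=\frac{g_Ne^{2\lambda}}{16\pi^2}\Big[4\alpha^2+\int_0^\infty dy\,y\big(5e^{-P_2}+e^{-P_0}\big)\Big].
\end{equation}
The size of $A$ depends on the form factors, but its sign is always that of $g_N$. This confirms the expectation of \cite{dA} about the sign.

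There are other contributions, however. By (\ref{tad}) a term $\gamma R^2\phi^4$ adds $-2\sigma\gamma\phi^4$ to $\dot V$. By the theorem the remaining flow equations can be satisfied whatever the running of the quartic coupling. The prediction thus needs information about couplings such as $\gamma$ that the order by order equations do not supply.

\section{Curvature squared terms and ghosts}

It was argued in \cite{dA} that curvature squared terms are regenerated by the flow if they are set to zero, and that the associated ghosts \cite{Stelle} lie at the cutoff. Our results qualify both statements.

First, take any trajectory of the Einstein-Hilbert truncation. It satisfies (\ref{CC}) and (\ref{N}) with vanishing form factors and $L_3=0$. By the theorem it is the projection of a full solution that has no terms with two or three curvatures at any scale. No field redefinition is involved, since the quartic and quintic terms cancel their sources. For $\alpha=1$ and $\nu>0$ the fixed point conditions of the truncation are
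\begin{equation}
2\lambda=\frac{3(5e^{2\lambda}-2\nu)}{13e^{2\lambda}+5\nu},\qquad g_N=\frac{96\pi^2}{13e^{2\lambda}+5\nu}.
\end{equation}
The right side of the first equation is bounded, so a solution exists, and it has $g_N>0$. This Reuter fixed point therefore extends to all orders with no correction to $\lambda$ or $g_N$.

Second, let $\nu>\alpha^2$ and $\lambda=0$, so that flat space is a solution and its propagator is meaningful. For every $g_N>0$, the action (\ref{ex}) extends to a fixed point with
\[
P_2(p^2)=P_0(p^2)=p^2\exp\big[a(1-e^{-p^2})\big].
\]
As in the non-local theories of \cite{Tomboulis,Modesto}, this vanishes only at $p^2=0$, so the massless graviton is the only pole. Moreover every term beyond the Einstein term is at least quadratic in the Ricci tensor. Ricci flat metrics therefore solve the field equations order by order in $h$.

Third, keep $\lambda=0$ and the form $P_0=y\,e^{a(1-e^{-y})}$, but choose $F_S=0$ and $F_C=1/(2\mu^2)$. Then $P_2=y(1+y/\mu^2)$, and there is a spin two ghost of mass $\mu\Lambda$. We have $\int y\,e^{-P_2}dy\le\mu^2/2$. So (\ref{CC}) can be solved for $a$ whenever $5\mu^2<8(\nu-\alpha^2)$, and (\ref{N}) can then be solved with an $R^3$ term. There are thus fixed points with a ghost at an arbitrarily small fraction of the cutoff.

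These results do not decide whether gravity is asymptotically safe. They show that the beta function equations, even when all are imposed with their full momentum dependence, do not select a fixed point or its spectrum. The selection has to come from a further condition, such as convergence of the curvature expansion or existence of the action at large fields. Conditions of this kind remove the fixed line of the scalar potential \cite{Morris} and have been studied for $f(R)$ gravity \cite{DM}. We have not determined which of the solutions constructed here, if any, satisfy them.

\begin{thebibliography}{99}
\bibitem{Weinberg} S. Weinberg, in \emph{General Relativity: An Einstein Centenary Survey}, eds. S. W. Hawking and W. Israel (Cambridge University Press, 1979).
\bibitem{Reuter} M. Reuter, Phys. Rev. D 57 (1998) 971, hep-th/9605030.
\bibitem{dA} S. P. de Alwis, \emph{Higher derivative corrections to lower order RG flow equations}, arXiv:1809.04671.
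\bibitem{dA0} S. P. de Alwis, \emph{Exact RG flow equations and quantum gravity}, arXiv:1707.09298.
\bibitem{LP} D. F. Litim and J. M. Pawlowski, \emph{Perturbation theory and renormalisation group equations}, hep-th/0111191.
\bibitem{BLPV} A. Bonanno, S. Lippoldt, R. Percacci and G. P. Vacca, \emph{On exact proper time Wilsonian RG flows}, arXiv:1912.08135.
\bibitem{KL} Y. Kluth and D. F. Litim, \emph{Functional renormalisation for $f(R_{\mu\nu\rho\sigma})$ quantum gravity}, arXiv:2202.10436.
\bibitem{BKS} L. Bosma, B. Knorr and F. Saueressig, \emph{Resolving spacetime singularities within asymptotic safety}, arXiv:1904.04845.
\bibitem{Glaviano} E. M. Glaviano, \emph{Asymptotically safe gravitational form factors from the proper-time flow equation}, arXiv:2605.29159.
\bibitem{KRS} B. Knorr, C. Ripken and F. Saueressig, \emph{Form factors in asymptotic safety: conceptual ideas and computational toolbox}, arXiv:1907.02903.
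\bibitem{FF} K. Falls and R. Ferrero, \emph{Asymptotic safety within on-shell perturbation theory}, arXiv:2411.00938.
\bibitem{FFO} K. Falls, R. Ferrero and G. Oglialoro, \emph{Towards gauge independence in asymptotically safe quantum gravity}, arXiv:2607.06657.
\bibitem{ALS} M. Asorey, J. L. L\'opez and I. L. Shapiro, \emph{Some remarks on high derivative quantum gravity}, hep-th/9610006.
\bibitem{MRS} L. Modesto, L. Rachwa\l{} and I. L. Shapiro, \emph{Renormalization group in super-renormalizable quantum gravity}, arXiv:1704.03988.
\bibitem{RMPS} L. Rachwa\l, L. Modesto, A. Pinzul and I. L. Shapiro, \emph{Renormalization group in six-derivative quantum gravity}, arXiv:2104.13980.
\bibitem{HH} K. Halpern and K. Huang, Phys. Rev. Lett. 74 (1995) 3526.
\bibitem{FLNR} K. Falls, D. F. Litim, K. Nikolakopoulos and C. Rahmede, \emph{Further evidence for asymptotic safety of quantum gravity}, arXiv:1410.4815.
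\bibitem{Ziebell} J. Ziebell, \emph{Existence and construction of exact FRG flows of a UV-interacting scalar field theory}, arXiv:2009.13100.
\bibitem{DR} S. Deser and A. N. Redlich, Phys. Lett. B 176 (1986) 350.
\bibitem{RO} M. A. Rubin and C. R. Ord\'o\~nez, J. Math. Phys. 25 (1984) 2888.
\bibitem{Wetterich} C. Wetterich, Phys. Lett. B 301 (1993) 90.
\bibitem{SW} M. Shaposhnikov and C. Wetterich, Phys. Lett. B 683 (2010) 196.
\bibitem{Stelle} K. S. Stelle, Phys. Rev. D 16 (1977) 953.
\bibitem{Tomboulis} E. T. Tomboulis, \emph{Superrenormalizable gauge and gravitational theories}, hep-th/9702146.
\bibitem{Modesto} L. Modesto, \emph{Super-renormalizable quantum gravity}, arXiv:1107.2403.
\bibitem{Morris} T. R. Morris, Phys. Rev. Lett. 77 (1996) 1658.
\bibitem{DM} J. A. Dietz and T. R. Morris, \emph{Asymptotic safety in the $f(R)$ approximation}, arXiv:1211.0955.
\end{thebibliography}

\end{document}
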